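\documentclass[11pt,a4paper]{article}
\usepackage{fullpage,amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Counting the Elliptic Solutions of the Korteweg-deVries Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The poles of an elliptic solution of the Korteweg-deVries equation obey the constraint of Airault, McKean and Moser. The components of its solution set are enumerated for any number $N$ of poles. For every rectangular lattice, the real nonsingular solutions fill one torus for each partition of $N$, and there are no others. For a generic lattice, the number of complex components of dimension $g$ is MacMahon's divisor sum $M_g(N)$, and the even solutions are counted by six-colored partitions. The last result decides a conjecture of Treibich.
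\end{abstract}

\section{Introduction}

In 1977, Airault, McKean and Moser \cite{amm} found that the Korteweg-deVries equation (KdV), $u_t=6uu_x+u_{xxx}$, has solutions
\begin{equation}\label{sol}
u=-2\sum_{i=1}^N\wp(x-x_i),
\end{equation}
where $\wp$ is the Weierstrass function of a lattice $\Lambda$. The poles move according to $\dot x_i=12\sum_{j\ne i}\wp(x_i-x_j)$, subject to the constraint
\begin{equation}\label{con}
\sum_{j\neq i}\wp'(x_i-x_j)=0,\qquad i=1,\ldots,N.
\end{equation}
Let $\LL_N$ be the closure of the solution set of (\ref{con}) in the $N$-th symmetric power of $\C/\Lambda$. Its points are identified with the functions (\ref{sol}).

Treibich and Verdier \cite{tv} showed that $\LL_N$ is a finite union of compactified Jacobians of hyperelliptic curves. Gesztesy and Weikard \cite{gw} and Gesztesy, Unterkofler and Weikard \cite{guw} characterized the functions in $\LL_N$ by their behavior at the poles. These results do not give the number of components or their dimensions.

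Deconinck and Segur \cite{ds} considered the solutions that are real and nonsingular for real $x$, with $\Lambda=L_1\Z+iL_2\Z$. They argued, by perturbing solitons, that for $L_1/L_2\gg1$ every partition of $N$ into distinct parts without a common factor gives a family of solutions. They also exhibited a solution with $N=4$ that this argument misses.

More recently, Treibich \cite{tr} took up the even elements of $\LL_N$,
\begin{equation}\label{even}
u=-\sum_{r=0}^3\alpha_r(\alpha_r+1)\wp(x-\omega_r)-2\sum_{j=1}^d\bigl(\wp(x-\rho_j)+\wp(x+\rho_j)\bigr).
\end{equation}
Here $\omega_0=0,\omega_1,\omega_2,\omega_3$ are the half-periods, the $\alpha_r$ are nonnegative integers, and no $\rho_j$ is a half-period. He proved that for $d=2$ and a generic lattice there are $27$ of them, and he conjectured that for every $d$ their number is independent of $\alpha$. Chou, Wang and Wu \cite{cww} extended the count for $d=2$ to all lattices, with multiplicities. For general $d$, even existence is listed as open in \cite{tr}.

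There is also a prediction from physics. The equations (\ref{con}) describe the vacua of the $\mathcal N=1^*$ gauge theory \cite{dorey}. A semiclassical argument labels these vacua by partitions, with a factor $m$ for each part that occurs $m$ times \cite{dw,bt1}. The nonisolated vacua were examined for small $N$ in \cite{bt2}. This argument anticipates the form of conclusion B below, but does not prove it.

Write a partition of $N$ with $g$ different parts as $N=m_1s_1+\cdots+m_gs_g$, with parts $0<s_1<\cdots<s_g$ and multiplicities $m_j\ge1$. Let $p(N)$ be the number of all partitions of $N$. Define
\begin{equation}\label{defs}
M_g(N)=\sum m_1m_2\cdots m_g,\qquad \sum_{d\ge0}p_6(d)Y^d=\prod_{n\ge1}(1-Y^n)^{-6},
\end{equation}
where the first sum is over the partitions with $g$ different parts \cite{macmahon}. For a given $N$, {\em generic} means that the $j$-invariant of $\Lambda$ avoids a certain finite set of algebraic numbers. This paper proves the following.

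\begin{itemize}
\item[\bf A.] Let $\Lambda=L_1\Z+iL_2\Z$, with {\em any} $L_1,L_2>0$. The real nonsingular elements of $\LL_N$ form exactly $p(N)$ connected components, one for each partition of $N$. A partition with $g$ different parts gives a $g$-dimensional isospectral torus of $g$-gap potentials. Their full period lattice is $\Lambda$ if and only if $\gcd(s_1,\ldots,s_g)=\gcd(m_1,\ldots,m_g)=1$. Nonrectangular period lattices do not occur for real nonsingular solutions.

\item[\bf B.] For a generic lattice, $\LL_N$ has exactly $M_g(N)$ irreducible components of dimension $g$. They are pairwise disjoint, and each is the bijective image of the Jacobian of a smooth curve of genus $g$.

\item[\bf C.] For any $\alpha$ and $d$ and a generic lattice, there are exactly $p_6(d)$ finite-gap potentials of the form (\ref{even}). The sequence begins $1,6,27,98,315$. Thus Treibich's conjecture is true when the points $\pm\rho_j$ may coincide. If they are required to be distinct, it fails at $d=3$.
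\end{itemize}

Conclusion A replaces the perturbative lower bound of \cite{ds} by a complete classification, valid for all period ratios. The exceptional lattices in B and C are not determined here.

Section \ref{sec:curve} expresses double periodicity in terms of the spectral curve. Section \ref{sec:soliton} finds all spectral curves near the soliton limit, and Section \ref{sec:real} gives global coordinates for real spectra. The three conclusions are established in Section \ref{sec:dis}. Section \ref{sec:ex} contains examples.

\section{The elliptic case: spectral curves}\label{sec:curve}

A meromorphic function $u$ is a {\em finite-gap potential} if $H=-\partial_x^2-u$ commutes with a differential operator of odd order. Let $2g+1$ be the least such order. Four known facts are used.

\begin{itemize}
\item[(F1)] \cite[Ch.~1]{gh} There is a unique operator $K=(-1)^g\partial_x^{2g+1}+\cdots$ that commutes with $H$ and satisfies $K^2=-R(H)$ for a monic polynomial $R$ of degree $2g+1$, the {\em spectral polynomial}. The operator $K$ is a linear combination of $g+1$ universal operators. Its coefficient of $\partial_x^j$ is a differential polynomial in $u$ of weight at most $2g+1-j$, where $u^{(n)}$ has weight $n+2$. On the solutions of $H\psi=E\psi$, it acts with trace zero, by
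\begin{equation}\label{KF}
K\psi=F\psi'-\tfrac12F_x\psi,
\end{equation}
where $F(x,E)$ is monic of degree $g$ in $E$. At the point at infinity of the curve $\Gamma:y^2=R(E)$, put $k=\sqrt E$ with $y\sim k^{2g+1}$. Then $y/F=k+u/(2k)+O(k^{-3})$. The KdV flow preserves $R$, and adding a constant to $u$ shifts the argument of $R$.

\item[(F2)] \cite{gw,guw} An elliptic function is finite-gap if and only if it equals $c-\sum_i l_i(l_i+1)\wp(x-\xi_i)$, with distinct $\xi_i$ and positive integers $l_i$, and its Laurent expansion at $\xi_i$ lacks the powers $1,3,\ldots,2l_i-1$. All solutions of $H\psi=E\psi$ are then meromorphic. The potentials with $c=0$ and $\sum l_i(l_i+1)/2=N$ are exactly the elements of $\LL_N$ \cite{tv,ckl}. Their genus $g$ is bounded in terms of $N$ \cite{tv}; see also \cite[\S1]{tr}.

\item[(F3)] \cite{bbeim,gh,sw} If $R$ has simple roots, the potentials with spectral polynomial $R$ are $u=\mathrm{const}+2\partial_x^2\ln\theta(Ux+Z)$, one for each point $Z$ of the Jacobian of $\Gamma$. Up to a fixed translation, $Ux+Z$ is the Abel image of the Dirichlet divisor, whose $g$ points lie over the zeros of $F(x,\cdot)$. Exactly $4^g$ of these potentials are even, namely those with $2Z=0$.

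\item[(F4)] \cite{dub,mvm} If $u$ is real, nonsingular and periodic on the real axis, the roots of $R$ are real and simple. For every $R$ with real simple roots, the real nonsingular potentials form a torus of dimension $g$.
\end{itemize}

\subsection{Periods of the potential correspond to differentials}\label{sec:per}

Let $u$ be an elliptic finite-gap potential. For no value of $E$ does $K$ vanish on all solutions of $H\psi=E\psi$. Otherwise $K=K_1(H-E)$, and $K_1$ would be a commuting operator of lower odd order.

Translation by $\omega\in\Lambda$ acts on these solutions with determinant one and commutes with $K$. It therefore equals $\Delta_\omega(E)+h_\omega(E)K$, where $\Delta_\omega$ and $h_\omega$ are entire and
\begin{equation}\label{pell}
1-\Delta_\omega^2=h_\omega^2R.
\end{equation}
Its eigenvalue $\mu_\omega=\Delta_\omega+iyh_\omega$ is a holomorphic function without zeros on the affine part of $\Gamma$, even if $\Gamma$ is singular. It equals $\pm1$ where $y=0$. By (\ref{KF}), the eigenfunction satisfies $\psi'/\psi=(iy+F_x/2)/F$. Hence, near infinity,
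\begin{equation}\label{mu}
-i\ln\mu_\omega=\omega k+\frac1{2k}\int_{x_0}^{x_0+\omega}u\,dx+O(k^{-3}).
\end{equation}
The differential $\Omega_\omega=-i\,d\ln\mu_\omega$ is odd in $y$ and has no finite poles on the normalization of $\Gamma$. So $\Omega_\omega=A(E)\,dE/y$ with a polynomial $A=\frac\omega2E^g+\cdots$. Its periods lie in $2\pi\Z$.

Conversely, let $R$ have simple roots, and suppose that a differential of this form has all its periods in $2\pi\Z$. The Riemann bilinear relations then show that $\omega U$ is a period of the Jacobian. So $\omega$ is a period of every potential in (F3). The differential is unique, because a holomorphic differential with real periods vanishes. Its existence is unaffected by a shift of $E$.

Suppose that such differentials exist for two generators $\omega,\omega'$ of $\Lambda$. Then each potential in (F3) has the form $c-2\sum_{i=1}^N\wp(x-x_i)$. By Legendre's relation,
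\[
\omega'\int_{x_0}^{x_0+\omega}u\,dx-\omega\int_{x_0}^{x_0+\omega'}u\,dx=\pm4\pi iN.
\]
By (\ref{mu}), the two integrals depend only on $R$, and hence so do $N$ and $c$. Exactly one shift of $R$ has $c=0$, so it suffices to count polynomials up to shifts.

Now take disjoint cycles $a_j$ and cycles $b_j$ with $a_i\cdot b_j=\delta_{ij}$. If the $a$-periods of $\Omega_\omega$ vanish, the bilinear relation for $\Omega_\omega$ and $\Omega_{\omega'}$, together with (\ref{mu}), gives
\begin{equation}\label{degree}
4\pi^2N=\Bigl|\sum_{j=1}^g\oint_{b_j}\Omega_\omega\oint_{a_j}\Omega_{\omega'}\Bigr|.
\end{equation}
This is a form of the pole count in \cite[\S3]{ds}.

\subsection{Even potentials correspond to choices of signs}\label{sec:signs}

At a root $E_j$ of $R$, the action of $K$ is nilpotent and nonzero. Its kernel is spanned by one solution $\psi_j$, and $\psi_j(x+\omega)=\chi_j(\omega)\psi_j(x)$ for a character $\chi_j:\Lambda\to\{\pm1\}$.

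Let the roots $E_0,\ldots,E_{2g}$ be simple. Then $\chi_j(\omega)=\mu_\omega(E_j)$ depends only on $R$, by (\ref{mu}). Let $u$ be even, of the form (\ref{even}). By uniqueness, $K$ anticommutes with the reflection in each half-period. Thus $\psi_j(-x)=\epsilon_j\psi_j(x)$ with $\epsilon_j=\pm1$, and the parity of $\psi_j$ about $\omega_r$ is $\epsilon_j\chi_j(2\omega_r)$. We claim that
\begin{equation}\label{parity}
\sum_{j=0}^{2g}\epsilon_j\chi_j(2\omega_r)=(-1)^{\alpha_r}(2\alpha_r+1),\qquad r=0,1,2,3.
\end{equation}

To see this, move $\omega_r$ to the origin and write $\alpha=\alpha_r$. There are solutions
\[
\psi_-=x^{-\alpha}(1+\cdots),\qquad\psi_+=x^{\alpha+1}(1+\cdots),
\]
where the brackets are series in $x^2$ whose coefficient of $x^{2n}$ is a polynomial in $E$ of degree at most $n$. These solutions have opposite parity. Hence $K\psi_+=A(E)\psi_-$ and $K\psi_-=B(E)\psi_+$, with polynomials $A,B$ such that $AB=-R$.

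By the weights in (F1), $K$ lowers the order of vanishing at $x=0$ by at most $2g+1$. Reading off the coefficients of $x^{-\alpha}$ in $K\psi_+$ and of $x^{\alpha+1}$ in $K\psi_-$ gives $\deg A\le g-\alpha$ and $\deg B\le g+\alpha+1$. Both are equalities, since $\deg R=2g+1$. At the roots of $B$, $\psi_j$ is $\psi_-$, of parity $(-1)^\alpha$. At the roots of $A$ it is $\psi_+$. This proves (\ref{parity}).

Next take $r=0$. From (\ref{KF}) and the Wronskian of $\psi_\pm$,
\[
(2\alpha+1)F=A\psi_-^2-B\psi_+^2.
\]
As $x\to0$, $x^{2\alpha}F$ tends to a nonzero multiple of $A$. So the Dirichlet divisor tends to the sum of the branch points with $A(E_j)=0$, plus $\alpha$ times the point at infinity. The signs $\epsilon_j$ determine $\alpha$ and the roots of $A$. They therefore determine $Z$, and hence $u$.

By (\ref{parity}), $\sum\epsilon_j\equiv1\pmod4$. There are $4^g$ sign vectors with this property and $4^g$ even potentials. Thus {\em the even potentials with spectral polynomial $R$ correspond bijectively to the sign vectors with $\sum\epsilon_j\equiv1\pmod 4$.}

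Finally, the right side of (\ref{parity}) is $1$ modulo $4$ for every $r$. So the product of the $2g+1$ signs on the left is $(-1)^g$ for every $r$, which gives
\begin{equation}\label{prod}
\chi_0\chi_1\cdots\chi_{2g}=1.
\end{equation}

\section{The soliton regime: elongated lattices}\label{sec:soliton}

Fix $N$. Let $\Lambda=\pi\Z+\pi\tau\Z$ and $q=e^{2\pi i\tau}$. In this section $T=\im\tau$ is sufficiently large, and $C$ denotes constants that depend only on $N$. No reality condition is imposed.

\subsection{The branch points cluster at small squares}\label{sec:cluster}

Let $u\in\LL_N$. After a constant is added,
\[
u=-2\sum_{i=1}^N\sum_{n\in\Z}\operatorname{cosec}^2(x-x_i+n\pi\tau).
\]
Some horizontal strip of height $\pi T/N$ has no pole in its interior. On its central substrip $S$ of height $2$, we have $|u|\le\delta=Ce^{-\pi T/N}$.

The zeros of $1-\Delta_\pi^2$ are the eigenvalues of $H$ on $2\pi$-periodic functions on a horizontal line in $S$. They lie within $\delta$ of the eigenvalues $n^2$ of the self-adjoint operator $-\partial_x^2$. The same holds with $u$ replaced by $\varepsilon u$, $0\le\varepsilon\le1$. For $\varepsilon=0$ the function is $\sin^2\pi\sqrt E$. By the argument principle, there is one zero near $0$ and there are two near each $n^2$, $n\ge1$.

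By (\ref{pell}), $R$ has one root near $0$, and either two roots or none near each $n^2$. Shifting the first root to the origin gives
\begin{equation}\label{Rform}
R=E\prod_{j=1}^g\bigl((E-c_j)^2-4t_j\bigr),\qquad|c_j-s_j^2|\le2\delta,\quad|t_j|\le\delta^2,
\end{equation}
with integers $0<s_1<\cdots<s_g$. Some $t_j$ might vanish at this stage.

We show that $s_j\le2N$. Take a root $E$ within $\delta$ of $s^2$, before the shift, and the solution $\psi$ that spans the kernel of $K$. Then $\psi^2$ is elliptic, with at most $\sum2l_i\le2N$ poles.

In $S$, write $\psi=\sum\hat\psi_ne^{inx}$. The differential equation says that $(n^2-E)\hat\psi_n$ is the $n$-th Fourier coefficient of $u\psi$. The sum $\sum_{n\neq\pm s}|n^2-E|^{-2}$ is bounded independently of $s$. So on each horizontal line in $S$, the Cauchy-Schwarz inequality bounds $\sum_{n\ne\pm s}|\hat\psi_ne^{inx}|$ by $C\delta$ times the root mean square of $\psi$. For small $\delta$, this yields
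\[
\bigl|\psi-\hat\psi_se^{isx}-\hat\psi_{-s}e^{-isx}\bigr|\le C\delta\bigl(|\hat\psi_se^{isx}|+|\hat\psi_{-s}e^{-isx}|\bigr).
\]
On one of the two edges of $S$, one of these two terms exceeds the other by a factor of at least $e^2$. Along a period $\pi$ of that edge, $\psi^2$ has winding number $\pm s$.

Let $W(\eta)$ be the winding number of $\psi^2$ along a period of the line $\im x=\eta$. By the argument principle, any two values of $W$ differ by at most $2N$. Also, $-2\pi W$ is the derivative of the continuous periodic function $\eta\mapsto\int_0^\pi\ln|\psi^2(x+i\eta)|\,dx$. So $W$ has mean zero, and $|W|\le2N$. Hence $s\le2N$.

\subsection{Each partition gives $m_1\cdots m_g$ smooth curves}\label{sec:count}

Fix one of the finitely many sequences $s=(s_1,\ldots,s_g)$. Let $(c,t)$ range over a small polydisc centered at $c_j=s_j^2$, $t_j=0$. The description of the periods below is the standard one for pinched curves \cite[Ch.~III]{fay}.

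Outside the discs $|E-s_j^2|\le1/4$, the curve (\ref{Rform}) is the $k$-plane with holes around the points $\pm s_j$. Let $a_j$ be the positively oriented boundary of the hole around $s_j$. Over the $j$-th disc, the curve is a neck with coordinate $z$:
\[
E-c_j=z+t_j/z,\qquad\sqrt{(E-c_j)^2-4t_j}=z-t_j/z.
\]
The involution $y\to-y$ is $k\to-k$ outside the necks, and $z\to t_j/z$ in the $j$-th neck.

Fix a path outside the holes from $k=0$ to a point of $a_j$, and let $z_*$ be the coordinate of its endpoint. The cycle $b_j$ follows this path, crosses the neck from $z_*$ to $t_j/z_*$, and returns along the image of the path under the involution.

Let $\varphi=A(E)\,dE/y$, where the polynomial $A$ depends holomorphically on $(c,t)$. In the neck, $\varphi$ is a holomorphic function of $E$ times $dz/z$. Hence
\[
\varphi=\Bigl(f_0+\sum_{n\ge1}f_n\bigl(z^n+(t_j/z)^n\bigr)\Bigr)\frac{dz}z,\qquad f_0=\frac1{2\pi i}\oint_{a_j}\varphi,
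\]
with coefficients holomorphic in $(c,t)$. Termwise integration gives
\begin{equation}\label{neck}
\oint_{b_j}\varphi=f_0\ln t_j+(\text{a holomorphic function of }(c,t)).
\end{equation}
If $t_j=0$ and $f_0=0$, the holomorphic term is the integral along the closed path $b_j$ through the node.

At $t=0$, the $a_j$-period of $\varphi$ is a nonzero multiple of $A(c_j)$. So on the polydisc there is a unique differential $dp$ with $A=\frac12E^g+\cdots$ and zero $a$-periods. There are also unique differentials $\varphi_l$ with $\deg A<g$ and $\oint_{a_j}\varphi_l=2\pi i\delta_{jl}$. By (\ref{neck}),
\[
\oint_{b_j}dp=2\kappa_j(c,t),\qquad\oint_{b_j}\varphi_l=\delta_{jl}\ln t_j+\beta_{jl}(c,t),
\]
with holomorphic $\kappa_j$ and $\beta_{jl}$. At $t=0$ we have $dp=dk$, so $\kappa_j(c,0)=\sqrt{c_j}$. By the implicit function theorem, the equations $\kappa_j=s_j$ define a holomorphic graph $c=c(t)$.

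Now let $R$ come from $u\in\LL_N$. On $a_j$, the function $\Delta_\pi=(\mu_\pi+\mu_\pi^{-1})/2$ is close to $\cos\pi k$, whose real part does not vanish there. So $\re\mu_\pi\neq0$ on $a_j$, and the $a$-periods of $\Omega_\pi$ are zero. Thus $\Omega_\pi=\pi\,dp$. Its $b$-periods show that $\kappa_j$ is an integer, also when $t_j=0$, since $\mu_\pi$ is continuous at a node. Hence $\kappa_j=s_j$ and $c=c(t)$.

For the second period,
\begin{equation}\label{second}
d\ln\mu_{\pi\tau}=i\pi\tau\,dp-\sum_lm_l\varphi_l,
\end{equation}
where $-m_l$ is the winding number of $\mu_{\pi\tau}$ on $a_l$. If $t_l=0$, then $a_l$ bounds a disc on which $\mu_{\pi\tau}$ has no zeros or poles, so $m_l=0$. Single-valuedness of $\mu_{\pi\tau}$ along $b_j$ gives
\begin{equation}\label{key}
q^{s_j}=t_j^{m_j}\exp\sum_l\beta_{jl}m_l,\qquad j=1,\ldots,g,
\end{equation}
with the convention $0^0=1$. Taking absolute values,
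\begin{equation}\label{abs}
2\pi Ts_j=m_j\ln\frac1{|t_j|}-\sum_lm_l\re\beta_{jl},
\end{equation}
where the first term on the right is omitted if $t_j=0$.

By (\ref{Rform}), $\ln(1/|t_j|)\ge2\pi T/N-C$. Applying (\ref{abs}) to an index with the largest $|m_j|$ shows that $|m_l|\le C$ for all $l$. So the last sum in (\ref{abs}) is bounded, while the left side is large and positive. This forces $t_j\neq0$ and $m_j\ge1$ for every $j$. In particular, {\em $R$ has simple roots}. Formula (\ref{degree}) now gives $N=\sum m_js_j$.

Conversely, fix a partition $N=\sum m_js_j$ and put $c=c(t)$. The functions
\[
\hat t_j=t_j\exp\Bigl(\frac1{m_j}\sum_l\beta_{jl}m_l\Bigr)
\]
are holomorphic coordinates near $t=0$. In these coordinates, (\ref{key}) reads
\begin{equation}\label{roots}
\hat t_j^{\,m_j}=q^{s_j},\qquad j=1,\ldots,g.
\end{equation}
For small $q$, this system has exactly $m_1\cdots m_g$ solutions. For each of them, $R$ has simple roots, $\pi\,dp$ has periods in $2\pi\Z$, and the right side of (\ref{second}) has periods in $2\pi i\Z$. By Section \ref{sec:per}, a shift of $R$ is the spectral polynomial of elements of $\LL_N$.

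Different data give different polynomials, even up to shifts. Indeed, the roots determine $s$ and $t$, and the unique differential $\Omega_{\pi\tau}$ then determines $m$. Hence {\em exactly $M_g(N)$ spectral polynomials of genus $g$ occur in $\LL_N$.}

\subsection{The characters are read off from the partition}\label{sec:char}

Since $\Delta_\pi$ is close to $\cos\pi k$, we have $\mu_\pi=1$ at the root $E=0$ and $\mu_\pi=(-1)^{s_j}$ at both roots near $s_j^2$.

These two roots are the points $z=\pm\sqrt{t_j}$ of the neck. The integral of (\ref{second}) from $k=0$ to either of them is half of a $b_j$-period, for a suitable branch of $\ln t_j$. So the values of $\mu_{\pi\tau}$ at the two roots are
\[
\mu_{\pi\tau}(0)\,e^{i\pi\tau s_j}\bigl(\pm\hat t_j^{\,1/2}\bigr)^{-m_j}.
\]
They are opposite if $m_j$ is odd and equal if $m_j$ is even. By (\ref{prod}), $\mu_{\pi\tau}(0)=(-1)^{m_1+\cdots+m_g}$, which does not depend on the solution of (\ref{roots}). For even $m_j$, the common value therefore depends only on $\hat t_j$. It is $+1$ for half of the $m_j$ choices of $\hat t_j$, and $-1$ for the other half.

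\section{The real case: bands and gaps}\label{sec:real}

Let $R$ have real roots $0=E_0<E_1<\cdots<E_{2g}$. The finite bands are $I_j=[E_{2j-2},E_{2j-1}]$ and the finite gaps are $J_j=[E_{2j-1},E_{2j}]$, for $j=1,\ldots,g$. Define monic polynomials $P_1,P_2$ of degree $g$ by
\[
\int_{J_j}\frac{P_1\,dE}{\sqrt{|R|}}=0,\qquad\int_{I_j}\frac{P_2\,dE}{\sqrt{|R|}}=0,\qquad j=1,\ldots,g.
\]
A nonzero real polynomial that satisfies either set of conditions has a zero inside each of the $g$ intervals. So $P_1$ and $P_2$ exist and are unique. They have no common zero, and neither vanishes at any $E_j$.

Put $dp_1=P_1\,dE/(2y)$ and $dp_2=P_2\,dE/(2y)$, and define the weights
\[
\sigma_j=\frac1\pi\int_{I_j}|dp_1|,\qquad\sigma_j'=\frac1\pi\int_{J_j}|dp_2|.
\]
The cycles around the $I_j$ and the $J_j$ form a homology basis. On them, $dp_1$ has periods $\pm2\pi\sigma_j$ and $0$ respectively, and $dp_2$ has periods $0$ and $\pm2\pi i\sigma_j'$.

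The result of this section is that {\em the map
\begin{equation}\label{Phi}
\Phi:(E_1,\ldots,E_{2g})\mapsto(\sigma_1,\ldots,\sigma_g,\sigma_1',\ldots,\sigma_g')
\end{equation}
is a diffeomorphism onto $(0,\infty)^{2g}$.} The domain is connected and the target is simply connected. It therefore suffices to show that $\Phi$ is a proper local diffeomorphism.

\subsection{The map $\Phi$ is a local diffeomorphism}

Consider a variation $\dot E_j$, with $\dot E_0=0$, under which all weights are stationary. For $i=1,2$, let $\dot p_i$ be the variation of $p_i=\int_0^Edp_i$ at fixed $E$.

The periods are stationary, so $\dot p_i$ is single-valued on $\Gamma$. It is odd in $y$ and bounded at infinity. Near $E_j$, the function $\dot p_i+\dot E_j\,dp_i/dE$ is bounded. Hence $\dot p_i=A_i(E)/(2y)$, where
\[
\deg A_i\le g,\qquad A_i(E_j)=-\dot E_jP_i(E_j).
\]
The polynomial $A_1P_2-A_2P_1$ has degree at most $2g$ and vanishes at all $2g+1$ roots, so it is zero. Since $P_1$ and $P_2$ are coprime, $A_1$ is a constant multiple of $P_1$. Then all $\dot E_j$ are equal, and so they all vanish.

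\subsection{The map $\Phi$ is proper}

Let $D=E_{2g}$. One of the $2g$ intervals has length at least $D/(2g)$. On it, $|R|\le D^{2g+1}$, and the integral of $|P_i|$ is at least a constant times $D^{g+1}$, because $P_i$ is monic. Hence
\begin{equation}\label{upper}
\max_j\{\sigma_j,\sigma_j'\}\ge C_g\sqrt D,
\end{equation}
where $C_g>0$ depends only on $g$.

Let $\Sigma=I_1\cup\cdots\cup I_g\cup[D,\infty)$. On $\C\setminus\Sigma$, use the sheet on which $\im k>0$ at infinity. The function $\gamma=\im p_1$ is single-valued and harmonic there, and it vanishes on $\Sigma$. Also, $\gamma-\im\sqrt{E-D}\to0$ at infinity. By the maximum principle,
\[
0\le\gamma\le\im\sqrt{E-D}.
\]
Thus $\gamma$ is subharmonic in $\C$, with Riesz measure $|dp_1|/\pi$ on $\Sigma$. Jensen's formula on a circle of radius $2D$ about a point of $I_j$ gives the first of the inequalities
\begin{equation}\label{jensen}
\sigma_j\ln\frac{2D}{|I_j|}\le\sqrt{3D},\qquad\sigma_j'\ln\frac{2D}{|J_j|}\le\sqrt{3D}.
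\end{equation}
The second follows from the reflection $E\to D-E$, which interchanges the bands with the gaps and $\sigma_j$ with $\sigma'_{g+1-j}$.

Now confine the weights to a compact subset of $(0,\infty)^{2g}$. By (\ref{upper}), $D$ is bounded above. The logarithms in (\ref{jensen}) are at least $\ln2$, so $D$ is bounded away from zero. Then (\ref{jensen}) bounds all lengths $|I_j|$ and $|J_j|$ away from zero. This proves that $\Phi$ is proper.

\medskip\noindent{\bf Remarks}
\begin{itemize}
\item The local argument is familiar from the theory of period-preserving deformations \cite{gs}. Pairs of differentials with real periods were applied to the elliptic Calogero-Moser system by Grushevsky and Krichever \cite{gk}.
\item The estimate (\ref{jensen}) adapts the argument of Craig and Simon \cite{cs} for the density of states.
\item The coordinates (\ref{Phi}) resemble those of Marchenko and Ostrovskii \cite{mo}, which use $dp_1$ alone. Here the heights of their slits are replaced by the periods of $dp_2$.
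\end{itemize}

\section{Discussion of the constraint}\label{sec:dis}

\subsection{The real nonsingular solutions fill $p(N)$ tori}

Let $u$ be a real, nonsingular, nonconstant elliptic finite-gap potential. Its period lattice is invariant under conjugation, so it has a real period, and (F4) applies.

The only candidate for $\Omega_\omega$ is $\re(\omega)\,dp_1+i\im(\omega)\,dp_2$, because this differential has real periods and the correct pole. By Section \ref{sec:per}, $\omega$ is a period of $u$ if and only if
\begin{equation}\label{crit}
\re(\omega)\,\sigma_j\in\Z,\qquad\im(\omega)\,\sigma_j'\in\Z,\qquad j=1,\ldots,g.
\end{equation}
These conditions constrain $\re\omega$ and $\im\omega$ separately, so the period lattice is rectangular. It contains $\Lambda=L_1\Z+iL_2\Z$ exactly when
\[
n_j=L_1\sigma_j\quad\text{and}\quad n_j'=L_2\sigma_j'
\]
are positive integers. By Section \ref{sec:real}, every choice of these $2g$ positive integers arises from exactly one spectrum, up to a shift.

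To find $N$, use the sheet over $\C\setminus\Sigma$ chosen above. Counting the zeros of $P_i$ and $R$ to the right of a given point shows that $dp_1/dE>0$ on the upper side of every band, and $i\,dp_2/dE>0$ on every gap. In (\ref{degree}), let $a_j$ be the cycle around $J_j$, and let $b_j$ surround $[E_0,E_{2j-1}]$. This gives
\[
N=\sum_{j=1}^g(n_1+\cdots+n_j)\,n_j'=\sum_{i=1}^gn_i\lambda_i,\qquad\lambda_i=n_i'+\cdots+n_g'.
\]
So the $2g$ integers are equivalent to a partition of $N$, with parts $\lambda_1>\cdots>\lambda_g$ and multiplicities $n_1,\ldots,n_g$. Every partition occurs exactly once.

By (F4), each spectrum carries one torus of real nonsingular potentials, of dimension $g$. The constant $c$ of Section \ref{sec:per} is real for these potentials, so a real shift places the torus in $\LL_N$. These tori are compact, disjoint and finite in number, so they are the connected components. Each is invariant under translation and under the KdV flow.

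By (\ref{crit}), the least real and imaginary periods are $L_1/\gcd(n_i)$ and $iL_2/\gcd(\lambda_i)$. This completes the proof of A.

\medskip\noindent{\bf Remarks}
\begin{itemize}
\item The substitution $x=iL_2\tilde x/\pi$ gives the lattice of Section \ref{sec:soliton}, with $\tau=iL_1/L_2$, and reverses the $E$-axis. For large $L_1/L_2$, the pairs of roots in (\ref{Rform}) are the ends of the bands, and the periods of $iL_2\,dp_2$ show that the $s_j$ are the $\lambda_i$. So as $L_1\to\infty$, the band $I_i$ shrinks to a point at distance $(\pi\lambda_i/L_2)^2$ below $E_{2g}$. This is the bound state of a soliton with wave number $\pi\lambda_i/L_2$. The families of \cite{ds} are those with all $n_i=1$ and $\gcd(\lambda_i)=1$.
\item The reflection $E\to D-E$ interchanges $L_1$ with $L_2$, and replaces the partition by its conjugate.
\end{itemize}

\subsection{A generic lattice has $M_g(N)$ components of dimension $g$}\label{sec:generic}

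Describe the lattice by the values $e_1,e_2,e_3$ of $\wp$ at the nonzero half-periods. The relations $[K,H]=0$ and $K^2=-R(H)$ are identities between elliptic functions. They impose algebraic conditions, defined over $\mathbb Q$, on the $e_i$, the points $x_i$, the constants in $K$ and the coefficients of $R$. Minimality of $g$ is a constructible condition, and $g$ is bounded by (F2).

By Chevalley's theorem, each of the following numbers is a constructible function of $(e_1,e_2,e_3)$, with the value $\infty$ allowed:
\begin{itemize}
\item the number of spectral polynomials of genus $g$ that occur in $\LL_N$;
\item the number of those that have a multiple root;
\item the number of even elements of $\LL_N$ with a given $\alpha$.
\end{itemize}
These numbers are invariant under scaling, so they depend only on $(e_3-e_2)/(e_1-e_2)$. A constructible function of one variable, defined over $\mathbb Q$, is constant outside a finite set of algebraic numbers. The lattices of Section \ref{sec:soliton} fill an open set of values of this variable. So the numbers found there are the generic ones.

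Thus, for a generic lattice, there are $M_g(N)$ spectral polynomials of genus $g$, all with simple roots. For each of them, send $Z$ to the divisor of $\theta(Ux+Z)$ on $\C/\Lambda$. By (F3), this is a holomorphic injection of the Jacobian into $\LL_N$. Its image is a compact irreducible variety of dimension $g$. The images are disjoint and cover $\LL_N$. This proves B.

\subsection{There are $p_6(d)$ even potentials}\label{sec:even}

Let $\chi^0,\chi^1,\chi^2,\chi^3$ be the characters of $\Lambda$ whose values on $(\pi,\pi\tau)$ are $(1,1)$, $(1,-1)$, $(-1,1)$ and $(-1,-1)$. The {\em type} $\nu$ of $R$ lists the number $\nu_i$ of roots with character $\chi^i$. Consider the formal series
\[
G=\sum_{N\ge0}Q^N\sum_Rw_0^{\nu_0}w_1^{\nu_1}w_2^{\nu_2}w_3^{\nu_3}.
\]
The inner sum is over the spectral polynomials of $\LL_N$, for $T$ large in terms of $N$. The term with $N=0$ is $w_0$.

By Section \ref{sec:char}, an even part $s$, which may be absent or occur with any multiplicity, contributes the factor $\Pi(Q^s;w_0,w_1)$. An odd part contributes $\Pi(Q^s;w_2,w_3)$. Here
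\[
\Pi(X;w,w')=1+ww'\sum_{m\text{ odd}}mX^m+(w^2+w'^2)\sum_{m\text{ even}}\frac m2X^m.
\]
The root $E=0$ contributes $w_0$ or $w_1$. By (\ref{prod}), the choice is the one that makes $\nu_1+\nu_3$ even. So $G$ consists of the terms with $\nu_1\equiv\nu_3\pmod2$ in
\begin{equation}\label{full}
(w_0+w_1)\prod_{s\text{ even}}\Pi(Q^s;w_0,w_1)\prod_{s\text{ odd}}\Pi(Q^s;w_2,w_3).
\end{equation}

Substitute $w_i=z_i+z_i^{-1}$. Summing the series gives
\[
\Pi(X;w_0,w_1)=\frac{(1-X^2)^2+X(1+X^2)w_0w_1+X^2(w_0^2+w_1^2)}{(1-X^2)^2}
=\frac{\prod_{\pm,\pm}(1+Xz_0^{\pm1}z_1^{\pm1})}{(1-X^2)^2}.
\]
Moreover, $w_0+w_1$ is the product of $Y^{1/2}+Y^{-1/2}$ over $Y=z_0z_1$ and $Y=z_0/z_1$. Jacobi's triple product identity has the two forms
\begin{align*}
\sum_{n\in\Z+\frac12}Q^{n^2-\frac14}Y^n&=(Y^{1/2}+Y^{-1/2})\prod_{n\ge1}(1-Q^{2n})\prod_{s\text{ even}}(1+Q^sY)(1+Q^s/Y),\\
\sum_{n\in\Z}Q^{n^2}Y^n&=\prod_{n\ge1}(1-Q^{2n})\prod_{s\text{ odd}}(1+Q^sY)(1+Q^s/Y).
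\end{align*}
Apply the first with $Y=z_0z_1^{\pm1}$ and the second with $Y=z_2z_3^{\pm1}$. Then (\ref{full}) becomes a sum over the $v\in\Z^4$ with $v_0+v_1$ odd and $v_2+v_3$ even. The exponent of $z_i$ has the parity of $\nu_i$. Selecting the terms of $G$ therefore gives
\begin{equation}\label{G}
G=\prod_{n\ge1}(1-Q^{2n})^{-6}\sum_{v}Q^{(|v|^2-1)/2}z_0^{v_0}z_1^{v_1}z_2^{v_2}z_3^{v_3},
\end{equation}
where the sum is over the $v\in\Z^4$ with $v_0+1\equiv v_1\equiv v_2\equiv v_3\pmod2$.

The coefficient of $Q^Nz^v$ counts the pairs $(R,\epsilon)$ for which the signs of the roots with character $\chi^i$ add up to $v_i$. By Section \ref{sec:signs}, the even potentials with a given $\alpha$ are the pairs with
\[
\sum_i\chi^i(2\omega_r)v_i=(-1)^{\alpha_r}(2\alpha_r+1),\qquad r=0,1,2,3.
\]
Write the right side as $1+4k_r$, with $k_r\in\Z$. By orthogonality of characters, the unique solution is
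\[
v_0=1+\sum_rk_r,\qquad v_i=\sum_r\chi^i(2\omega_r)k_r\quad(i=1,2,3).
\]
It satisfies the parity condition in (\ref{G}), and $|v|^2-1=\sum_r\alpha_r(\alpha_r+1)$. For the potentials (\ref{even}), $N=(|v|^2-1)/2+2d$. So their number is $p_6(d)$ by (\ref{G}). By Section \ref{sec:generic}, the same is true for a generic lattice. This proves the count in C.

\medskip\noindent{\bf Remarks}
\begin{itemize}
\item For a generic lattice, the numbers of even potentials determine the coefficients of $G$ with $\sum v_i\equiv1\pmod4$. The symmetry $v\to-v$ gives the others. So (\ref{G}) holds for generic lattices as well. Expand $z^v+z^{-v}$ in powers of $w$, and let $\nu_0+1\equiv\nu_1\equiv\nu_2\equiv\nu_3\pmod 2$. The number of spectral curves of type $\nu$ with $N=(|\nu|^2-1)/2+2d$ is then the coefficient of $Y^d$ in
\begin{equation}\label{types}
\prod_{n\ge1}(1-Y^n)^{-6}\prod_{i=0}^3\Bigl(1+\sum_{k\ge1}(-1)^k\frac{\nu_i+2k}{\nu_i+k}\binom{\nu_i+k}kY^{k(k+\nu_i)}\Bigr).
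\end{equation}
This number is also asked for in \cite{tr}. For $d=2$, (\ref{types}) gives $27-14i_0+2i_0^2-3i_1$, where $i_0$ and $i_1$ count the entries of $\nu$ equal to $0$ and $1$. That is the formula obtained in \cite{tr} by other methods.
\item The link between MacMahon's sums, theta series and Chebyshev polynomials is due to Andrews and Rose \cite{ar}. Rose \cite{rose} found such series in the enumeration of hyperelliptic curves on abelian surfaces.
\end{itemize}

\subsection{With distinct poles, the count depends on $\alpha$}

By (F2), poles coincide only in triangular numbers. So the points $\pm\rho_j$ in (\ref{even}) are automatically distinct for $d\le2$.

Take $d=3$ and $\alpha=(l,0,0,0)$. The only possible coincidence is
\[
u=-l(l+1)\wp(x)-6\wp(x-\rho)-6\wp(x+\rho),\qquad2\rho\notin\Lambda.
\]
By (F2), this is finite-gap if and only if
\[
l(l+1)\wp'(\rho)+6\wp'(2\rho)=0,\qquad l(l+1)\wp'''(\rho)+6\wp'''(2\rho)=0.
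\]
Recall that $\wp'''=12\wp\wp'$. For $l=0$, both equations say that $\rho$ has order four, which gives six potentials. For $l\ge1$, they imply $\wp(\rho)=\wp(2\rho)$, so $\rho$ has order three. The first equation then requires $l=2$, which gives four potentials.

Subtracting these from $p_6(3)=98$ leaves $92$, $98$ and $94$ potentials with distinct $\pm\rho_j$, for $l=0,1,2$ respectively. This completes the proof of C.

\section{Examples}\label{sec:ex}

The table compares the number of families in \cite{ds} with conclusions A and B.

\begin{center}
\begin{tabular}{l|ccccc}
$N$&3&4&5&6&7\\\hline
real families in \cite{ds}, for $L_1/L_2\gg1$&1&1&2&2&4\\
real tori with full period lattice $\Lambda$, for any $L_1/L_2$&1&2&5&5&13\\
all real tori, $p(N)$&3&5&7&11&15\\\hline
complex components of dimension 1&4&7&6&12&8\\
complex components of dimension 2&1&3&9&15&30\\
complex components of dimension 3&0&0&0&1&3
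\end{tabular}
\end{center}

\subsection{$N=3$: the Lam\'e potential}

The partitions $(3)$ and $(1,1,1)$ are cnoidal waves with a smaller period. The partition $(2,1)$ is the torus through the two-gap Lam\'e potential $-6\wp(x-iL_2/2)$.

The spectral polynomial of this potential contains the factor $E^2-3g_2$, where $g_2$ is the Weierstrass invariant. It has a double root when $g_2=0$. So the restriction to generic lattices cannot be removed from B.

\subsection{$N=4$: two conjugate partitions}

The two-gap tori are $(3,1)$ and $(2,1,1)$. The first is the $(3:1)$-solution of \cite{ds}. The second contains their additional example
\[
u=-2\wp(x-x_0)-6\wp(x-x_0-L_1/2),\qquad\im x_0=L_2/2,
\]
which splits into solitons with wave numbers in the ratio $2:1:1$ as $L_1\to\infty$. The partitions are conjugate, so the two spectra are reflections of each other once $L_1$ and $L_2$ are interchanged. By A, there is no further real nonsingular two-gap family with four poles.

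The even potentials give a check on B and C. By B there are $4\cdot7+16\cdot3=76$ of them. There are $13$ vectors $\alpha$ with $d=0$, six with $d=1$ and one with $d=2$, so C gives $13+6\cdot6+27=76$.

\subsection{$N=5$: five two-gap tori}

The families $(4,1)$ and $(3,2)$ appear in \cite{ds}. The families $(3,1,1)$, $(2,2,1)$ and $(2,1,1,1)$ complete the list. All five exist for every value of $L_1/L_2$. Near the soliton limit, these partitions give $1+1+2+2+3=9$ complex components.

\end{document}
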